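\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}

\title{Tiling tripartite graphs with $K_{h,h,h}$: The very extreme case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(N,h)$ be the least partite minimum degree that forces a $K_{h,h,h}$-factor in a tripartite graph with classes of size $N$, where $N$ is a large multiple of $h$. When $N/h$ is an odd multiple of $3$, Hogenson, Martin and Zhao placed $f(N,h)$ between $2N/3+h-1$ and $2N/3+2h-1$. We show that the exact value is $2N/3+\lfloor(4h-11)/3\rfloor$ once $h$ exceeds an absolute constant. We also close their remaining gaps for every $h$. This determines $f(N,h)$ for all large $N$, except for one residue class of $N/h$ and finitely many $h$, where the bounds differ by at most $9$.
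\end{abstract}

\section{Introduction}

An \emph{$H$-factor} of a graph $G$ is a collection of vertex-disjoint copies of $H$ that covers $V(G)$. Hajnal and Szemer\'edi \cite{HS} found the minimum degree that forces a clique factor. After work of Alon and Yuster \cite{AY} and others, K\"uhn and Osthus \cite{KO} did the same for every $H$, up to a constant depending on $H$.

We study multipartite host graphs. Write $\cG_k(N)$ for the family of $k$-partite graphs with classes $V_1,\dots,V_k$ of size $N$, and $\delta^*(G)$ for the least number of neighbors that a vertex has in a class other than its own. For $k=2$, Zhao \cite{Zhao} found the exact threshold for $K_{h,h}$-factors; see \cite{HlSc,CD} for $K_{s,t}$. Fischer \cite{Fi} conjectured that $\delta^*(G)\ge(1-1/k)N$ forces a $K_k$-factor. A graph of Catlin \cite{Ca} violates this for a parity reason. Magyar and Martin \cite{MM} for $k=3$, and Keevash and Mycroft \cite{KM} for all $k$, proved that there is no other exception when $N$ is large. Asymptotic results for general $H$ appear in \cite{MZ,MS,MMS}.

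For $h\mid N$, let $f(N,h)$ be the least $f$ such that every $G\in\cG_3(N)$ with $\delta^*(G)\ge f$ has a $K_{h,h,h}$-factor. Throughout, $r\in\{0,\dots,5\}$ is the residue of $N/h$ modulo $6$, and
\[
q=\lfloor N/(3h)\rfloor,\qquad T=qh,\qquad N=3T+\rho h.
\]
Thus $\rho\in\{0,1,2\}$ and $N-T=h\lceil 2N/(3h)\rceil$. The closest earlier result is the following.

\begin{theorem}[Hogenson, Martin and Zhao \cite{HMZ}]\label{thm:HMZ}
Fix $h\ge2$ and let $N$ be a sufficiently large multiple of $h$. Then $f(N,h)-(N-T)$ equals $h-1$ if $r=0$, lies in $\{h-2,h-1\}$ if $r\in\{1,2,4,5\}$, and lies between $h-1$ and $2h-1$ if $r=3$.
\end{theorem}

The large gap for $r=3$ comes from graphs resembling Catlin's, called the \emph{very extreme case} in \cite{HMZ}. Our main result shows that neither end of this gap is the answer for large $h$.

\begin{theorem}\label{thm:main}
There is an absolute constant $h_0$ with the following property. Fix $h\ge2$ and let $N$ be a sufficiently large multiple of $h$.
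\begin{enumerate}
\item If $r=3$ and $h\ge h_0$, then
\[
f(N,h)=\frac{2N}3+\left\lfloor\frac{4h-11}{3}\right\rfloor .
\]
\item If $r=3$, then for every $h$,
\[
\max\left\{h-1,\left\lfloor\frac{4h}3\right\rfloor-10\right\}\le f(N,h)-\frac{2N}3\le\left\lfloor\frac{4h-5}3\right\rfloor .
\]
In particular $f(N,h)=2N/3+h-1$ for $h\in\{2,3,4\}$.
\item If $r\in\{1,2,4,5\}$, then $f(N,h)=h\lceil 2N/(3h)\rceil+h-2$, except that the value is larger by $1$ when $h=2$ and $r\in\{1,4\}$.
\end{enumerate}
\end{theorem}

We do not determine the exact value when $r=3$ and $5\le h<h_0$, and we have not computed $h_0$. Some restriction on $h$ is necessary in the first statement, since $\lfloor(4h-11)/3\rfloor<h-1$ for $h\le7$.

Every $3$-colorable graph of order $h$ tiles $K_{h,h,h}$, so the term $2h-1$ in the corresponding corollary of \cite{HMZ} improves as follows.

\begin{corollary}
Let $H$ be $3$-colorable of order $h\ge3$ and let $N$ be a sufficiently large multiple of $h$. Then every $G\in\cG_3(N)$ with $\delta^*(G)\ge 2N/3+5h/3-2$ has an $H$-factor.
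\end{corollary}

The lower bounds that are not in Theorem~\ref{thm:HMZ} come from the next proposition, proved in Section~\ref{sec:lb}.

\begin{proposition}\label{prop:lb}
Let $h\ge2$ and let $N$ be a sufficiently large multiple of $h$. There is a $G\in\cG_3(N)$ without a $K_{h,h,h}$-factor such that
\begin{enumerate}
\item $\delta^*(G)\ge N-T+h-2$, if $\rho h\le2$;
\item $\delta^*(G)\ge 2N/3+\lfloor4h/3\rfloor-11$, if $r=3$ and $h\ge10$;
\item $\delta^*(G)\ge 2N/3+\lfloor(4h-14)/3\rfloor$, if $r=3$ and $h\ge h_0$.
\end{enumerate}
\end{proposition}

For the upper bounds we use two stability theorems, in the form in which they are quoted in \cite{HMZ}.

\begin{theorem}[Martin and Zhao \cite{MZ}]\label{thm:MZ}
For all $h$ and $\beta>0$ there is an $\eps>0$ such that, for large $N$ divisible by $h$, every $G\in\cG_3(N)$ with $\delta^*(G)\ge(2/3-\eps)N$ has either a $K_{h,h,h}$-factor or sets $A_i\subseteq V_i$ $(i=1,2,3)$ of size $\lfloor N/3\rfloor$ with pairwise densities at most $\beta$.
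\end{theorem}

\begin{theorem}[Zhao {\cite[Theorem 9]{Zhao}}]\label{thm:Z}
For all $h$ and $\beta>0$ there is an $\eps>0$ such that, for large $M$ divisible by $h$, every $G\in\cG_2(M)$ with minimum degree at least $(1/2-\eps)M$ has either a $K_{h,h}$-factor or sets of size $\lfloor M/2\rfloor$, one in each class, with density at most $\beta$.
\end{theorem}

The upper bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:ext} in the following form.

\begin{theorem}\label{thm:ub}
Fix $h\ge2$. Put $t=\lceil(h-4)/3\rceil$ if $h<440$ and $t=\lceil(h-10)/3\rceil$ if $h\ge440$. Let
\[
D=\begin{cases}
T-h+2&\text{if }\rho h\ge3,\\
T-h+1&\text{if }\rho h\le2\text{ and }r\ne3,\\
T-h+1-t&\text{if }r=3.
\end{cases}
\]
If $N$ is a sufficiently large multiple of $h$, then every $G\in\cG_3(N)$ with $\delta^*(G)\ge N-D$ has a $K_{h,h,h}$-factor.
\end{theorem}

A \emph{tile} is a copy of $K_{h,h,h}$; its three parts necessarily lie in different classes. A \emph{factor} is a $K_{h,h,h}$-factor, and a \emph{$k$-star} is a star with $k$ leaves. Indices $i,j,p$ occurring together are distinct elements of $\{1,2,3\}$.

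\section{Lower bound}\label{sec:lb}

As in \cite{Zhao,MZ,HMZ}, the constructions are built from sparse regular graphs.

\begin{lemma}[{\cite[Lemma 2.1]{MZ}}]\label{lem:Q}
For every $k\ge0$ and all large $n$ there is a triangle-free graph in $\cG_3(n)$ in which every two classes induce a $k$-regular $C_4$-free graph.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lb}(1)]
This is the counting argument used for $\rho=0$ in \cite{MZ}. Place the graph of Lemma~\ref{lem:Q}, with $k=h-1$, on sets $A_i\subseteq V_i$ of size $T+1$, and add all other edges between classes. A tile meets $A_1\cup A_2\cup A_3$ within one class or in a star, hence in at most $h$ vertices. A factor would give $3T+3\le N$, which is false.
\end{proof}

\subsection{A common framework}

Now let $r=3$, so that $N=3T$ and $q$ is odd. We add a bounded number of exceptional vertices, a device also used for bipartite graphs in \cite{CD}.

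Each class $V_i$ consists of three \emph{blocks} $A_i,X_i,Y_i$ of size $T-u$ and of $3u$ \emph{special} vertices. No two special vertices are adjacent. The nine pairs $(A_i,A_j)$ and $(X_i,Y_j)$ are called \emph{opposite}. Each opposite pair $(P,P')$ has a \emph{cost} $c=c(P,P')\ge4$ and induces an $(h-c)$-regular $C_4$-free graph. In both constructions,
\[
h\ge10,\qquad 5u<2h,\qquad \kappa:=\max_i\sum_{p\ne i}\frac1{c(A_i,A_p)}\le\frac13 .
\]
We call $X$ and $Y$ \emph{colors}. If $C$ is a color, then $\bar C$ is the other one.

\begin{lemma}\label{lem:tiles}
For every tile, with parts $U_l\subseteq V_l$, the classes can be named $i,j,p$ so that each of $U_i,U_j$ contains at most one $A$-vertex and one of the following holds.
\begin{enumerate}
\item[(a)] For some color $C$, the tile has no vertex of color $\bar C$.
\item[(b)] For some color $C$, the tile has exactly one vertex of color $\bar C$. This vertex lies in $U_i$, and $U_i\cup U_p$ has no special vertex.
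\item[(c)] $U_i$ has at least two vertices of each color, $U_j$ has at least $h-2$ special vertices and at most one vertex of each color, and $U_p$ has at least $h-2$ $A$-vertices. There is no $A$-vertex outside $U_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a tile has two vertices in a block, it has at most one in each opposite block. If it has $h-2$ vertices in a block, it has none in the opposite blocks.

Two parts, say $U_i$ and $U_p$, have no special vertex. Suppose that each has at most one $A$-vertex. Then $U_i$ has two vertices of some color $C$. So $U_p$ has at least $h-2$ vertices of color $C$, and in turn so does $U_i$. This gives (a).

Otherwise we may assume that $U_p$ has two $A$-vertices, so that $U_i$ and $U_j$ have at most one each. If $U_i$ has at most one vertex of some color $\bar C$, then it has at least $h-2$ of color $C$, and (a) or (b) holds. If not, then $U_j$ and $U_p$ have at most one vertex of each color, and (c) follows.
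\end{proof}

Suppose that a factor exists, and fix such a description for each of its tiles. We call $p$ the \emph{base} of the tile. In cases (a) and (b) the tile \emph{has color $C$}. In case (c) it is \emph{mixed} and has no color. The vertex of color $\bar C$ in (b) is a \emph{stray}; it forces at least $c(\bar C_i,C_j)$ vertices of $U_j$ to be special or in $A_j$. We count as follows.
\begin{itemize}
\item There are $m_p$ tiles with base $p$. They contain $g_p$ vertices of $V_p\setminus A_p$, and the other tiles contain $n_p$ vertices of $A_p$. Tiles of color $C$ contribute $g_p^C$ and $n_p^C$ to these two numbers.
\item There are $m_i^C$ tiles of color $C$ whose base is not $i$. They contain $z_i^C$ special vertices of $V_i$.
\item There are $w_i^C$ strays in the block $C_i$.
\item There are $\mu_l$ mixed tiles with $i=l$, and $\sigma_l$ with $j=l$. Note that $\sigma_l\le1$ and $\sum\mu_l=\sum\sigma_l$.
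\end{itemize}

A tile with base $p$ that meets $A_i$ contributes at least $c(A_i,A_p)$ to $g_p$. Hence
\[
g_p=h(m_p-q)+u+n_p,\qquad n_i\le\sum_{p\ne i}\frac{g_p}{c(A_i,A_p)} .
\]
Summing gives $\sum n_i\le\kappa(3u+\sum n_i)$, so $\sum n_i\le3u/2$. Therefore $h(q-m_p)\le5u/2<h$ for every $p$. As $\sum m_p=3q$, we conclude that
\begin{equation}\label{eq:A}
m_p=q,\qquad g_p=u+n_p,\qquad \max_p n_p\le\frac{\kappa u}{1-\kappa}.
\end{equation}

Put $e_i^C=m_i^C+\mu_i-q$ and $\lambda_i^C=n_i^{\bar C}-g_i^{\bar C}$. Exactly $2q$ tiles have base other than $i$, and $\sum_i m_i^C$ counts each tile of color $C$ twice. Since $q$ is odd,
\begin{equation}\label{eq:par}
e_i^X+e_i^Y=\mu_i-\sigma_i,\qquad \sum_i(e_i^C-\mu_i)\ \text{ is odd}.
\end{equation}

Finally we count the $T-u$ vertices of $C_i$. Tiles with base $i$ contain at most $g_i-g_i^{\bar C}$ of them. Among the other tiles, those of color $C$ contain at most $hm_i^C-z_i^C-n_i^C$, those of color $\bar C$ contain $w_i^C$, and mixed tiles contain at most $h\mu_i+1$. With \eqref{eq:A}, this yields
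\begin{equation}\label{eq:z}
z_i^C\le 2u+1+he_i^C+w_i^C+\lambda_i^C .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lb}(2)]
Let all costs be $10$, let $u=\lfloor h/3\rfloor-1$, and include all edges between classes that the framework permits. Then $\delta^*(G)=2T+h+u-10$, as required. Suppose that $G$ has a factor. No tile is mixed, since $3u\le h-3$. So \eqref{eq:par} shows that some $e_i^C$ is negative. By \eqref{eq:A}, $\lambda_i^C\le u/4$. Each stray requires nine special vertices in another class, so $w_i^C\le6u/9$. Now \eqref{eq:z} gives $h\le3u+1$, a contradiction.
\end{proof}

\subsection{The sharp construction}

\begin{proof}[Proof of Proposition~\ref{prop:lb}(3)]
Let $h$ be large. In this proof put $t=\lfloor(h-11)/3\rfloor$, $L=\lceil\sqrt h\,\rceil$ and $u=t+L$. Five opposite pairs are \emph{cheap}:
\[
c(A_2,A_3)=c(X_1,Y_2)=c(Y_1,X_3)=4,\qquad c(X_1,Y_3)=c(Y_1,X_2)=5 .
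\]
The other four have cost $L$. Divide the special vertices of each class into three sets $F(P)$ of size $u$, one for each block $P$ of the class. Include all edges permitted by the framework, subject to two further rules.

\smallskip
\emph{Rule 1.} For each cheap pair $(P,P')$ of cost $c$, taken in either order, every vertex of $P$ has exactly $t+c-1$ neighbors in $F(P')$. Two vertices of $P$ with a common neighbor in $P'$ have different neighborhoods in $F(P')$. Every vertex of $F(P')$ has at least $3h$ neighbors in $P$.

This can be arranged because a vertex of $P$ shares a neighbor in $P'$ with fewer than $h^2$ others, while $\binom{u}{t+c-1}\ge h^2$. First use each possible neighborhood $3h$ times, on vertices of $P$ no two of which share a neighbor in $P'$. Then continue greedily.

\smallskip
\emph{Rule 2.} Fix bijections $Y_2\to Y_3$ and $X_3\to X_2$. Corresponding vertices are \emph{twins} and are nonadjacent. The graph on $(X_1,Y_3)$ is the copy of the graph on $(X_1,Y_2)$ with a perfect matching removed. The graph on $(Y_1,X_2)$ is obtained from that on $(Y_1,X_3)$ in the same way.

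\smallskip
Let $(P,P')$ be opposite. If the pair is cheap, a vertex of $P$ has $T-(h-c)-(t+c-1)$ non-neighbors in the class of $P'$. Otherwise it has at most $T-u-(h-L)+1$, counting a possible twin. Both numbers equal $T-h+1-t$. A special vertex has at most $T+2u-3h$ non-neighbors in another class, which is smaller. Hence $\delta^*(G)=2T+h-1+t$, as required.

Suppose that such a graph has a factor for arbitrarily large $h$.

\paragraph{Step 1: Inequalities for the factor.}
By Rule 1, if $(P,P')$ is cheap, then two vertices of $P$ have at most $t+c-1$ common neighbors in $P'\cup F(P')$. A mixed tile with $i=1$ would thus have $|U_j|\le3t-3+(4+5+4)<h$. So $\mu_1=0$.

We claim that a tile with a stray in $C_1$ has at least $c(C_1,\bar C_j)$ special vertices in $U_j$. This is clear unless $U_j$ meets $A_j$. In that case $U_p$ has at least four vertices of color $\bar C$. By Rule 2, $U_2\cup U_3$ has at most $h-4$ such vertices, so $U_j$ has at least seven special vertices. The claim follows.

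By \eqref{eq:A}, we have $n_2,n_3\le t/3+o(t)$ as $h\to\infty$. Since $c(A_1,A_2)=c(A_1,A_3)=L$, we also have $n_1=o(t)$, $g_2^C\ge4n_3^C-o(t)$ and $g_3^C\ge4n_2^C-o(t)$. Next consider tiles with a stray in $C_i$, where $i\ne1$. Those with $j\ne1$ use at least $L-1$ special vertices each, and at most $n_1$ of the others meet $A_1$. So all but $o(t)$ of these tiles have $j=1$ and at least $c(C_i,\bar C_1)$ special vertices in $U_1$.

By \eqref{eq:par} and \eqref{eq:z}, the integers $e_i^C$ are bounded. Pass to a subsequence on which all $e,\mu,\sigma$ are constant and all $z/t$, $w/t$, $\lambda/t$ converge. Denote the limits by $z,w,\lambda$ again. Then
\begin{gather}
z_i^C\le2+3e_i^C+w_i^C+\lambda_i^C,\qquad z_i^X+z_i^Y\le3(1-\sigma_i),\label{eq:L1}\\
w_1^X\le\frac{z_2^Y}4+\frac{z_3^Y}5,\qquad 4w_2^Y+5w_3^Y\le z_1^X,\label{eq:L2}\\
\lambda_1^C\le0,\qquad\lambda_2^C,\lambda_3^C\le\frac13,\qquad\frac{\lambda_2^Y}4+\frac{\lambda_3^Y}5\le0.\label{eq:L3}
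\end{gather}
The same inequalities hold after the simultaneous interchange $X\leftrightarrow Y$, $2\leftrightarrow3$. This is the symmetry used below.

\paragraph{Step 2: Classes 2 and 3.}
Let $i\in\{2,3\}$ and suppose that $e_i^C<0$. By \eqref{eq:L1} and \eqref{eq:L3},
\[
w_i^C\ge z_i^C-3e_i^C-7/3\ge z_i^C+2/3 .
\]
On the other hand, $4w_2^Y+5w_3^Y+4w_3^X+5w_2^X\le3(1-\sigma_1)$. It follows that
\begin{equation}\label{eq:L4}
e_2^X,e_3^Y\ge0,\qquad e_3^X\ge\sigma_1-1,\qquad e_2^Y<0\ \Longrightarrow\ z_1^X\ge8/3+4z_2^Y .
\end{equation}

\paragraph{Step 3: Class 1.}
Suppose that $e_1^X<0$. Then
\[
1+z_1^X\le z_1^X-2-3e_1^X\le w_1^X\le\tfrac34(1-\sigma_2)+\tfrac35(1-\sigma_3).
\]
Thus $e_1^X=-1$, $\sigma_2=\sigma_3=0$ and $z_1^X\le7/20$. By \eqref{eq:L4}, both $e_2^Y$ and $e_3^Y$ are nonnegative. If both were zero, then \eqref{eq:L1}--\eqref{eq:L3} would give
\[
w_1^X\le\frac9{10}+\frac{w_2^Y}4+\frac{w_3^Y}5\le\frac9{10}+\frac{z_1^X}{16},
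\]
contrary to $w_1^X\ge1+z_1^X$. So $e_2^Y+e_3^Y\ge1$.

Since $e_1^Y=1-\sigma_1$ and $\mu_2+\mu_3=\sigma_1$, the parity statement in \eqref{eq:par} shows that $e_2^Y+e_3^Y$ is even. It is therefore at least $2$, and $e_2^X+e_3^X\le\sigma_1-2$. This contradicts \eqref{eq:L4}.

Hence $e_1^X\ge0$, and by symmetry $e_1^Y\ge0$. Their sum is $-\sigma_1$, so $e_1^X=e_1^Y=\sigma_1=0$.

\paragraph{Step 4: Parity.}
Now $z_1^X\le2+w_1^X\le13/5+z_2^Y/4$. As $13/5<8/3$, \eqref{eq:L4} gives $e_2^Y\ge0$, and by symmetry $e_3^X\ge0$. All six numbers $e_i^C$ are thus nonnegative. They sum to zero, so they all vanish, and $\mu_i=\sigma_i$ for each $i$. Since $\mu_1=\sigma_1=0$, we have $\mu_2=\sigma_3=\mu_3$. So $\sum_i(e_i^X-\mu_i)$ is even, contradicting \eqref{eq:par}.
\end{proof}

\section{The extreme case}\label{sec:ext}

Suppose that Theorem~\ref{thm:ub} fails for some fixed $h$. Take a sequence of counterexamples $G$ with $r$ fixed and $N\to\infty$, each edge-minimal subject to $\delta^*(G)\ge N-D$. Asymptotic notation now refers to this sequence, and we pass to subsequences without comment.

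\medskip\noindent\textbf{Outline of the proof.}
Part 1 divides all but $o(N)$ vertices into blocks. Part 2 reduces the problem to adjusting the sizes of these blocks with a bounded number of tiles. Parts 3a and 3b do this when $\rho\ne0$. Section~\ref{sec:very} treats the very extreme case. The lemmas are proved in Section~\ref{sec:lemmas}.

The use of stars to move vertices, the analysis of split pairs and the final random partition follow \cite{Zhao,HMZ}; compare also \cite{KM}. The improvement comes from tiles in which a star with fewer than $h$ leaves is completed by exceptional vertices or by a second star, and from tiles with a whole part of exceptional vertices.

\subsection{Part 1: Blocks and patterns}

A pair of sets in different classes is \emph{sparse} if it spans $o(N^2)$ edges, and \emph{dense} if it spans $o(N^2)$ non-edges. If $S\subseteq V_i$ and $S'\subseteq V_j$ have size $T+o(N)$ and form a sparse pair, then the degree condition makes $(S,V_j\setminus S')$ and $(V_i\setminus S,S')$ dense.

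Theorem~\ref{thm:MZ} gives pairwise sparse sets $A_i\subseteq V_i$ of size $T+o(N)$. Put $B_i=V_i\setminus A_i$ and $B=\bigcup B_i$. The pairs $(A_i,B_j)$ are dense, and every vertex outside $V_j$ has at least $T-o(N)$ neighbors in $B_j$.

We say that $(B_i,B_j)$ \emph{splits} if it contains a sparse pair $(S,S')$ of sets of size $T+o(N)$. We then call $S,B_i\setminus S$ and $S',B_j\setminus S'$ its \emph{halves}. Its \emph{components} are the dense pairs $(S,B_j\setminus S')$ and $(B_i\setminus S,S')$. The pair $(B_i\setminus S,B_j\setminus S')$ is sparse. Indeed, otherwise it has an edge each of whose ends has $2T+\Omega(N)$ neighbors in the class of the other end, contrary to minimality.

A set with $\Omega(N)$ vertices in each half of $B_i$ forms no sparse pair with a subset of $B_j$ of size $\Omega(N)$. So every sparse pair of subsets of $B_i,B_j$ of size at least $T-o(N)$ is, up to $o(N)$ vertices, one of the two sparse pairs of halves.

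If $(B_i,B_j)$ does not split, we regard it as a single component. In this case there is a fixed $\gamma>0$ such that subsets of $B_i$ and $B_j$ of size at least $T-\gamma N$ always span at least $\gamma N^2$ edges.

The class $V_i$ is \emph{rigid} if $(B_i,B_j)$ and $(B_i,B_p)$ both split and give the same partition of $B_i$ up to $o(N)$ vertices. We then make the two partitions equal. The \emph{blocks} of a rigid class are $A_i$ and the two halves of $B_i$. The blocks of any other class are $A_i$ and $B_i$. A block is \emph{narrow} if its size is $T+o(N)$.

For a narrow block $P\subseteq V_i$, its \emph{opposite set} $P^{(j)}$ is $A_j$ if $P=A_i$, and otherwise is the half of $B_j$ that forms a sparse pair with $P$. A \emph{pattern} is a triple consisting of a set $A_p$ and the two sides of a component of $(B_i,B_j)$. It \emph{uses} the three blocks containing these sets.

If all classes are rigid, there are two possibilities.
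\begin{itemize}
\item \emph{Type $\Gamma$} (Catlin's structure). The blocks are $A_i,X_i,Y_i$, and the opposite pairs are $(A_i,A_j)$ and $(X_i,Y_j)$. The three \emph{columns} are the $A$-blocks, the $X$-blocks and the $Y$-blocks.
\item \emph{Type $\Theta$}. The blocks are $P_i^l$ for $i,l\in\{1,2,3\}$, and two blocks are opposite when they lie in the same \emph{column} $l$. The patterns are the six transversals. The three columns play symmetric roles.
\end{itemize}

\begin{lemma}\label{lem:tri}
Unless $G$ has type $\Theta$, every block contained in $B$ meets $\Omega(N^3)$ triangles of $G[B]$.
\end{lemma}

Let $\eps\to0$ so slowly that $\eps^6N\to\infty$ and all the error terms above are at most $\eps^6N$ or $\eps^6N^2$. Consider the pairs $(A_i,A_j)$, the pairs $(A_i,B_j)$, and the pairs of halves of each split pair. A vertex is \emph{typical} if, in each of these pairs containing it, it has at most $\eps^2N$ neighbors (for a sparse pair) or non-neighbors (for a dense pair).

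Remove the $O(\eps^4N)$ atypical vertices from all the sets defined above. If such a vertex has at most $\eps N$ neighbors in both opposite sets of a narrow block of its class, add it to that block (and to $B_i$ if the block is a half of $B_i$). The remaining atypical vertices are \emph{special} and belong to no block. Now each of the listed sparse pairs has maximum degree $o(N)$, and so has the complement of each listed dense pair.

A narrow block $P$ is \emph{tight} if, for both choices of $j$, every family of disjoint $h$-stars with centers in $P$ and leaves in $P^{(j)}$ has size $O(1+(|P|-T)^+)$. All other blocks are \emph{loose}. We say that $k$-stars are \emph{abundant} in a pair if, after deleting any $o(N)$ vertices, the pair still has a $k$-star centered on each side.

\begin{lemma}\label{lem:tight}
Let $P$ be tight. Then $|P|\le D+h-1$. In the pair $(P,P^{(j)})$, all but $o(N)$ vertices of $P$ have degree at most $h-1$, and any $o(N)$ vertices of $P$ meet $o(N)$ edges.

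If $|P|=D+h-1$, then on both sides all but $o(N)$ vertices have degree exactly $h-1$, and any $o(N)$ vertices meet $o(N)$ edges. In particular, $(h-1)$-stars are then abundant.
\end{lemma}

Call a tight block \emph{bad} if it has size $T+1$. This requires $\rho h\ge3$, and then $T+1=D+h-1$. Every other tight block has size at most $T$.

\subsection{Part 2: Loads and moves}

We choose disjoint tiles one at a time and label each with a pattern. The \emph{load} of a block $P$ is
\[
\ell(P)=\#\{\text{unused vertices of }P\}+h\cdot\#\{\text{chosen tiles whose label uses }P\}.
\]
In each class, the loads and the number of unused special vertices add up to $N$.

A \emph{target} assigns a multiple $\tau(P)$ of $h$ to each block, with $\tau(P)=T+O(1)$ for narrow blocks, so that $\tau$ sums to $N$ over each class and over $A_1,A_2,A_3$. In type $\Theta$ it must sum to $N$ over every column. In type $\Gamma$ we require $2h\mid\sum_i\tau(X_i)$.

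\begin{lemma}\label{lem:finish}
Suppose that, after $O(1)$ tiles have been chosen, some target satisfies $\ell(P)\le\tau(P)$ for all tight blocks $P$. Then $G$ has a factor.
\end{lemma}

If $\rho=0$, the value $T$ on all narrow blocks defines a target, unless $G$ has type $\Gamma$ and $q$ is odd. So for $\rho=0$ only that case remains.

We change the loads by the following \emph{moves}. In each of them, vertices are chosen to avoid the used vertices and the $o(N)$ non-neighbors, in dense pairs, of the vertices already in the tile.

\paragraph{Shift.}
Suppose that $G$ does not have type $\Theta$. By Lemma~\ref{lem:tri}, there are blocks $Q_l\subseteq B_l$ $(l=1,2,3)$ spanning $\Omega(N^3)$ triangles, and we may prescribe any one of them. A $3$-uniform hypergraph of positive density contains a complete $3$-partite subhypergraph with parts of size $h$ \cite{Er}. So these blocks span a tile even after $o(N)$ vertices are deleted. Choose $h-1$ vertices of $A_i$, and complete them by one vertex of $Q_i$ and $h$ vertices of each of $Q_j,Q_p$. Label this tile with a pattern using $A_i,Q_j,Q_p$. This sends one unit of load from $Q_i$ to $A_i$.

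\paragraph{$A$-move.}
With $Q_1,Q_2,Q_3$ as above, take an $(h-b)$-star with center in $A_i$ and leaves in $A_j$. Complete it by $h-1$ vertices of $Q_i$, $b$ of $Q_j$ and $h$ of $Q_p$. Take a label using $Q_i,A_j,Q_p$. This sends one unit from $A_i$ to $Q_i$, and $b$ units from $Q_j$ to $A_j$. In type $\Gamma$ the blocks $Q_l$ have a common color, which we may choose.

\paragraph{Double move.}
Let $P,Q$ be the halves of a rigid class $V_i$ or, in type $\Theta$, any two blocks of $V_i$. There is a pattern $(Q,P^{(j)},R)$ with $R\subseteq V_p$; this will be the label. Take an $(h-1)$-star with center in $Q^{(j)}$ and leaves in $Q$, then an $(h-1)$-star with center in $P$ and leaves in $P^{(j)}$, and then $h$ vertices of $R$. This is possible if an unused star of the first kind exists and those of the second kind are abundant. It sends one unit from $P$ to $Q$ and, if $V_j$ is rigid, one unit from $Q^{(j)}$ to $P^{(j)}$.

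\paragraph{Triple move.}
Suppose that $G$ has type $\Gamma$ and all nine blocks are tight of size $D+h-1$. By Lemma~\ref{lem:tight}, almost every $y\in Y_3$ has $D$ non-neighbors in $X_2$, and hence is adjacent to all of $Y_2$. Take $x\in X_1$ together with such a neighbor $y$ and $h-1$ neighbors in $Y_2$. Add an $(h-1)$-star with center in $A_2$ and leaves in $A_3$, and $h-1$ vertices of $Y_1$. With label $(Y_1,Y_2,A_3)$, this sends one unit each from $X_1$ to $Y_1$, from $A_2$ to $Y_2$, and from $Y_3$ to $A_3$.

\medskip
The next lemma replaces a double move when its first star may be missing.

\begin{lemma}[Ejection]\label{lem:eject}
Suppose that all classes are rigid and $O(1)$ tiles have been chosen. Let $P,Q,R,j$ be as in a double move, with $P$ bad. If fewer than $\rho h-2$ special vertices of $V_j$ have been used, then one further tile sends a unit from $P$ to $Q$ and raises $\ell(P^{(j)})$ by one. Its only other effect is to use one special vertex of $V_j$ or to lower another load in $V_j$ by one.

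If there is no unused $(h-1)$-star with center in $R^{(j)}$ and leaves in $R$, then $\rho h-2$ may be replaced by $\rho h-1$.
\end{lemma}

We say that these double moves and ejections go \emph{through $V_j$}.

Finally, in type $\Gamma$, shifts bring the tight blocks of $V_i$ within a target provided that $A_i$ is loose or
\begin{equation}\label{eq:shift}
\ell(A_i)\le\tau(A_i),\qquad \ell(A_i)+\ell(P)\le\tau(A_i)+\tau(P)\quad\text{for each tight half }P\subseteq B_i .
\end{equation}
To see this, shift the excess of each tight half to $A_i$. If only one half has an excess, use \eqref{eq:shift}. If both do, use that the loads of the class sum to at most $N$.

\subsection{Part 3a: $\rho\ne0$ and $G$ has type $\Theta$}

\paragraph{The case $\rho=1$.}
Let the target be $T+h$ on the blocks $P_i^i$ and $T$ elsewhere. Consider in turn each unordered pair $\{i,j\}$ for which one of $P_i^j,P_j^i$ is bad, say $P_i^j$. Send a unit from $P_i^j$ to $P_i^i$ through $V_j$. Use a double move if there is an unused $(h-1)$-star with center in $P_j^i$ and leaves in $P_i^i$. This is always so when $P_j^i$ is bad too, and the move then corrects both blocks. Otherwise use an ejection.

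The ejection is available. Indeed, $h\ge3$ since there is a bad block, and at most one special vertex of $V_j$ has been used. If one has, this happened for the pair $\{p,j\}$, and the last sentence of Lemma~\ref{lem:eject} applies. Each block $P_i^i$ gains at most two units, so its load is at most $T+h$ if it is tight. Lemma~\ref{lem:finish} gives a factor.

\paragraph{The case $\rho=2$.}
Let the target be $T$ on the blocks $P_i^i$ and $T+h$ elsewhere. If some block is not bad, number the classes and columns so that it is $P_3^3$. If $P_1^1$ is bad, eject a unit from it to $P_1^3$ through $V_2$. If $P_2^2$ is bad, eject a unit from it to $P_2^3$ through $V_1$. If instead all nine blocks are bad, use the two double moves
\[
(P_1^1\to P_1^2,\ P_2^2\to P_2^1),\qquad(P_3^3\to P_3^1,\ P_2^1\to P_2^3).
\]
In either case each bad block $P_i^i$ loses a unit, no block $P_i^i$ gains, and every other block gains at most one unit. Lemma~\ref{lem:finish} applies.

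\subsection{Part 3b: $\rho\ne0$ and $G$ does not have type $\Theta$}

All $A$-moves in this part have $b=1$.

\paragraph{The case $\rho=2$.}
Give target $T$ to $A_3$ and to one half, the \emph{small} half, of each rigid class among $V_1,V_2$. Give target $T+h$ to all other narrow blocks. In type $\Gamma$, choose the small halves so that the parity condition holds. If $A_3$ is bad, make an $A$-move with center in $A_3$ and leaves in $A_1$, taking $Q_1$ to be the small half if $V_1$ is rigid. Then shift a unit out of each tight small half whose load is still $T+1$. Only blocks with target at least $T+h$ gain, and each gains at most one unit. Lemma~\ref{lem:finish} applies.

\paragraph{The case $\rho=1$.}
If possible, number the classes so that $V_1$ is not rigid. Failing that, arrange if possible that $A_1$ is not bad. Give target $T+h$ to $A_1$ and to one half $C_i$ of each rigid class $V_i$ with $i\in\{2,3\}$. Give target $T$ to the other narrow blocks. Choose $C_i$ to be bad whenever $V_i$ has a bad half, except that in type $\Gamma$ the parity condition dictates $C_3$. If $h=2$, no block is bad and we are done. So let $h\ge3$.

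For $i=2,3$ do the following. If $V_i$ is rigid and its half other than $C_i$ is bad, send a unit from that half to $C_i$ through $V_1$. Use a double move if $C_i$ is bad. Otherwise $i=3$ and $G$ has type $\Gamma$, and we use an ejection. Next, if $A_i$ is bad, make an $A$-move with center in $A_i$ and leaves in $A_1$, taking $Q_i=C_i$ if $V_i$ is rigid.

Now all tight blocks outside $B_1$ are within the target. So we are done unless $V_1$ is rigid, in which case $G$ has type $\Gamma$. Within $V_1$, the first move for $i$ raises only the block with the color of $C_i$, and the second sends a unit from that block to $A_1$. Hence each $i$ adds at most one to each of $\ell(A_1)+\ell(X_1)$ and $\ell(A_1)+\ell(Y_1)$. For tight blocks these sums are at most $2T+4$, and at most $2T+3$ if $A_1$ is not bad. By \eqref{eq:shift}, we are done unless $h=3$ and all three blocks $A_i$ are bad.

In this last situation $N=3T+3$. Replace the initial loads by $T+1$ for bad blocks and $T$ for all others, and start again. These values are upper bounds for the tight blocks, and their class sums are at most $N$. All $A$-moves are available, and they generate every bounded integer change with zero sum in each class and each column. So it suffices to make the column sums at most those of a target while keeping the class sums at most $N$. Indeed, the class and column deficits are then the margins of a nonnegative integer matrix $E$, and $A$-moves take us to $\tau-E$.

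If $q$ is odd, there is a target with all column sums $3T+3$, and nothing more is needed. If $q$ is even, there is one with sums $3T+3$, $3T$, $3T+6$ on the columns $A,X,Y$. Suppose that $k$ of the $X$-blocks are bad. By symmetry, assume that at least $k$ of the $Y$-blocks are bad. For $k=0$ we are done. For $k=1$, eject a unit from the bad $X$-block. This raises a class sum only if that class contains a special vertex, and then its blocks were not all bad. For $k=2$, some class has two bad halves, and one double move suffices. For $k=3$, use three triple moves.

\subsection{The very extreme case}\label{sec:very}

It remains to treat type $\Gamma$ with $N=3T$, $q$ odd and $D=T-h+1-t$. Let $I\subseteq\{1,2,3\}$ have odd size. There is a target with $\tau(X_i)=T-h$ and $\tau(Y_i)=T+h$ for $i\in I$, and with value $T$ elsewhere. If $X_i$ or $A_i$ is loose, we can reach this target with $I=\{i\}$, using shifts in the latter case. By the symmetry of the colors, we may assume that all blocks are tight.

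\paragraph{Step 1: The goal.}
Put
\[
\alpha_i=T-\ell(A_i),\qquad \xi_i=2T-\ell(A_i)-\ell(X_i),\qquad \eta_i=2T-\ell(A_i)-\ell(Y_i).
\]
These numbers are initially nonnegative. By \eqref{eq:shift} and Lemma~\ref{lem:finish}, it suffices to achieve, for some $I$ of odd size,
\begin{equation}\label{eq:goal}
\alpha_i\ge0\ \text{ for all }i,\qquad \xi_i,\eta_i\ge0\ \text{ for }i\notin I,\qquad \xi_i\ge h,\ \eta_i\ge-h\ \text{ for }i\in I .
\end{equation}
The number of unused special vertices in $V_i$ is $\xi_i+\eta_i-\alpha_i$. Hence $\alpha_i\ge0$ and $\xi_i=h$ already imply $\eta_i\ge-h$. Whenever we raise $\xi_i$ in unit steps, we therefore stop on reaching $h$. We may assume that initially all $\xi_i$ and $\eta_i$ are less than $h$. In particular, the number of special vertices is bounded.

\paragraph{Step 2: Costs.}
For an opposite pair, let $k$ be the integer part of the limit of its average degree, and call $h-k$ its \emph{cost}. Apply Lemma~\ref{lem:tight} to both sides. It shows that $k\le h-1$, and that each side has $\Omega(N)$ vertices of degree at most $k$ and $\Omega(N)$ vertices of degree in $[k,h-1]$. Since any $o(N)$ vertices meet $o(N)$ edges, $k$-stars are abundant.

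Let $b_{ij}=b_{ji}$ be the cost of $(A_i,A_j)$, and let $c_{ij}$ be the cost of $(X_i,Y_j)$. Interchanging the colors swaps every $c_{ij}$ with $c_{ji}$. A vertex of degree at most $k$ shows that the opposite block has size at most $D+k$. Hence
\begin{equation}\label{eq:size}
T-|A_i|\ge t+b_{ij}-1,\qquad T-|X_i|\ge t+c_{ij}-1,\qquad T-|Y_j|\ge t+c_{ij}-1 .
\end{equation}
In particular, initially $\alpha_i\ge t$ and $\xi_i,\eta_i\ge2t$.

\paragraph{Step 3: Moves using special vertices.}
Let $x\in X_i$, $y\in Y_i$ and $a\in A_p$ have respectively $k_1,k_2,k_3$ neighbors in their opposite blocks in $V_j$. These three blocks are $Y_j,X_j,A_j$. The vertices $x,y,a$ have at least $N-3D$ common neighbors in $V_j$, so at least
\begin{equation}\label{eq:common}
3(h-1+t)-k_1-k_2-k_3
\end{equation}
of these are special. By the pigeonhole principle, we may let $y$ range over $\Omega(N)$ vertices that have $k_2\le h-c_{ji}$ and the same special neighbors. The same holds for $a$, with $k_3\le h-b_{jp}$. This gives two further moves, both labeled $(Y_i,Y_j,A_p)$.

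For a \emph{single move}, take $x$ with exactly $h-c'$ neighbors in $Y_j$, all unused, where $1\le c'\le c_{ij}$. The tile consists of $x$, these neighbors, $c'$ common special neighbors, $h-1$ vertices $y$ and $h$ vertices $a$. By \eqref{eq:common}, the move is available as long as
\begin{equation}\label{eq:avail}
\text{at most }3t+c_{ji}+b_{jp}-3\text{ special vertices of }V_j\text{ have been used.}
\end{equation}

Call the ordered pair $ij$ a \emph{rich arc} if
\[
3t-3+c_{ij}+c_{ji}+b_{jp}\ge h,
\]
and a \emph{poor arc} otherwise. For a rich arc, let $x$ also range over $\Omega(N)$ vertices with the same special neighbors, now with $k_1\le h-c_{ij}$. If no special vertex of $V_j$ has been used, then \eqref{eq:common} provides, for any $0\le\mu\le h$, a tile consisting of $h$ special vertices, $\mu$ vertices $x$, $h-\mu$ vertices $y$ and $h$ vertices $a$. This is a \emph{mixed move}.

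Below, an $A$-move has color $Y$, center in $A_i$, leaves in $A_j$, and $b=b_{ij}$. An \emph{exchange} is such an $A$-move followed by an $A$-move of color $X$ with center in $A_j$ and leaves in $A_i$. The table lists the effects of all these moves, which we say are made \emph{for $i$ from $j$}.
\[
\begin{array}{l|c|c}
 &\text{change in }(\alpha_i,\xi_i,\eta_i)&\text{change in }(\alpha_j,\xi_j,\eta_j)\\\hline
A\text{-move}&(1,1,0)&(-b,-b,0)\\
\text{exchange}&(1-b,1,-b)&(1-b,-b,1)\\
\text{single move}&(0,1,-1)&(0,0,-c')\\
\text{double move (if }c_{ij}=c_{ji}=1)&(0,1,-1)&(0,1,-1)\\
\text{mixed move (if $ij$ is rich)}&(0,\mu,-\mu)&(0,0,-h)
\end{array}
\]

If a directed triangle consists of rich arcs, then three mixed moves make $\xi_1=\xi_2=\xi_3=h$, and \eqref{eq:goal} holds. So \emph{each of the two directed triangles contains a poor arc}.

\paragraph{Step 4: The case $h\ge440$.}
Here $t\ge144$ and $h\le3t+10$. Thus a poor arc $ij$ satisfies
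\begin{equation}\label{eq:poor}
c_{ij}+c_{ji}+b_{jp}\le12 .
\end{equation}
By \eqref{eq:size} and \eqref{eq:avail}, each class $j\ne i$ offers two sources for raising $\xi_i$, and these can be used together.
\begin{enumerate}
\item[(S1)] We can make $\lfloor t/b_{ij}\rfloor$ $A$-moves. For one $j$ with $b_{ij}\ge2$, we can instead make $\lfloor t/(b_{ij}-1)\rfloor$ exchanges. Either option keeps $\alpha_i,\alpha_j,\xi_j$ nonnegative and does not lower $\eta_j$.
\item[(S2)] We can make $\lfloor2t/c_{ij}\rfloor$ single moves and keep $\eta_j\ge0$. If we drop this last requirement, we can make $\lfloor3t/c_{ij}\rfloor$ of them.
\end{enumerate}
By \eqref{eq:size}, the $A$-moves from a single class $j$ already give
\begin{equation}\label{eq:bonus}
\xi_i\ge2t+b_{ij}-1+\lfloor t/b_{ij}\rfloor\ge2t+2\sqrt t-2\ge h-(t-2).
\end{equation}
After them, $t-2$ further units suffice.

\smallskip
\emph{Case 1: Two poor arcs have the same head, say $21$ and $31$.}
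The six numbers $c_{12},c_{21},c_{13},c_{31},b_{12},b_{13}$ sum to at most $24$, so their reciprocals sum to at least $3/2$. After interchanging the colors if necessary,
\[
\frac2{c_{12}}+\frac2{c_{13}}+\frac1{b_{12}}+\frac1{b_{13}}\ge\frac32 .
\]
So (S1) and (S2) can raise $\xi_1$ by at least $3t/2-4\ge t+10$. We obtain \eqref{eq:goal} with $I=\{1\}$.

\smallskip
\emph{Case 2: Two poor arcs have the same tail, say $12$ and $13$.}
Suppose that $b_{23}\ge4$. Then $c_{12}+c_{21}+c_{13}+c_{31}\le16$, so we may assume that $2/c_{12}+2/c_{13}\ge1$. Single moves raise $\xi_1$ by at least $t-2$. With \eqref{eq:bonus}, this gives \eqref{eq:goal} for $I=\{1\}$.

Suppose instead that $b_{23}\le3$. Take $I=\{2\}$ and apply \eqref{eq:bonus} with $A$-moves from class $1$. If $b_{23}\le2$, then (S1) gives $t$ further units from class $3$. If $b_{23}=3$, then \eqref{eq:poor} lets us assume that $c_{21}\le4$. Exchanges from class $3$ and single moves from class $1$ then give at least $2\lfloor t/2\rfloor$ further units.

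\smallskip
\emph{Case 3: No two poor arcs share a head or a tail.}
Two arcs from different directed triangles either share a head, share a tail, or are reverses of each other. So we may assume that the poor arcs are exactly $12$ and $21$, and that $c_{12}\le c_{21}$. By \eqref{eq:poor}, $2c_{12}+b_{13}\le12$.

Take $I=\{1,2,3\}$. We raise $\xi_1$ by up to $\lfloor3t/c_{12}\rfloor$ single moves from class $2$, and by (S1) from class $3$. If $c_{12}\le3$, this reaches $h$ by \eqref{eq:bonus}. If $c_{12}=4$, then $b_{13}\le4$, and the possible gain is at least $3t/4+t/3-2\ge t+10$. If $c_{12}=5$, then $b_{13}\le2$, and the possible gain is at least $\lfloor3t/5\rfloor+t\ge t+10$.

So we reach $\xi_1=h$, with all $\alpha_i\ge0$ and with $0\le\xi_2,\xi_3<h$. No special vertex of $V_3$ or $V_1$ has been used. Mixed moves along the rich arcs $23$ and $31$ now make $\xi_2=\xi_3=h$, and \eqref{eq:goal} holds.

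\paragraph{Step 5: The case $5\le h<440$.}
Here $t\ge1$ and $h\le3t+4$. A poor arc $ij$ has $c_{ij}+c_{ji}+b_{jp}\le6$, so we may assume that $c_{ij}\le2$. Take $I=\{i\}$. If $c_{ij}=1$, make $t+1$ single moves from $j$. If $c_{ij}=2$, make $t$ of them, and note that initially $\xi_i\ge2t+1$. Either way $\xi_i$ reaches $3t+1$. By \eqref{eq:size} and \eqref{eq:avail}, we can also afford one single move from $p$ and one $A$-move from each of $j,p$. This gives \eqref{eq:goal}.

\paragraph{Step 6: The case $h\le4$.}
Here $t=0$. Suppose first that two of $b_{12},b_{13},b_{23}$ equal $1$. Exchanges then redistribute the $\xi_i$ freely, preserving $\sum\xi_i$, each $\alpha_i$, and each sum $\xi_i+\eta_i\ge0$. So it suffices to reach $\sum\xi_i\ge h$ and $\sum\eta_i\ge-h$. In particular, $\sum\xi_i=h$ suffices.

If $c_{ij}=c_{ji}=1$ for some pair, use double moves until $\sum\xi_i\in\{h,h+1\}$. This succeeds unless all $\xi_i$ and $\eta_i$ were initially zero. In that event all blocks have size $T=D+h-1$, and we use $h$ triple moves instead.

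Otherwise each pair can be ordered so that $c_{ij}\ge2$. At least two classes occur as $i$. Each of them has $\xi_i\ge1$ by \eqref{eq:size}, and can supply a single move for $j$ by \eqref{eq:avail}. So $\sum\xi_i$ can be raised in unit steps to $4\ge h$.

Now suppose that two of the costs, say $b_{12}$ and $b_{13}$, are at least $2$. Then all $\alpha_i\ge1$. By \eqref{eq:size} and \eqref{eq:avail}, we can afford a single move for class $2$ from each other class. If $b_{23}=1$, an additional $A$-move from class $3$ allows $\xi_2$ to reach $4$.

If $b_{23}\ge2$, the two single moves are available for every class and either color. They suffice unless $h=4$ and $\alpha_i=\xi_i=\eta_i=1$ for all $i$. Then \eqref{eq:size} shows that all $b_{ij}=2$ and all $c_{ij}=1$. Two double moves and one exchange, all for $1$ from $2$, give $\xi_1=4$, $\alpha_1=0$ and $(\alpha_2,\xi_2,\eta_2)=(0,1,0)$. So \eqref{eq:goal} holds.

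\medskip
In every case $G$ has a factor. This contradiction proves Theorem~\ref{thm:ub}, once the four lemmas are established. Together with Proposition~\ref{prop:lb} and the lower bounds of Theorem~\ref{thm:HMZ}, it proves Theorem~\ref{thm:main}.

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Suppose that a block $P\subseteq B_1$ meets $o(N^3)$ triangles of $G[B]$. For almost every $v\in P$, the neighborhoods of $v$ in $B_2$ and $B_3$ form a sparse pair, and both have size at least $T-o(N)$. So $(B_2,B_3)$ splits, and this pair is one of its two sparse pairs of halves, up to $o(N)$ vertices.

Some set $R\subseteq P$ of $T-o(N)$ vertices gives the same pair of halves $(S,S')$. For $P=B_1$ this is the pigeonhole principle. For narrow $P$ it holds because almost all vertices of $P$ have almost the same neighborhood. The pairs $(R,B_2\setminus S)$, $(R,B_3\setminus S')$ and $(S,S')$ are now sparse. So all classes are rigid and $G$ has type $\Theta$.
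\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Put $e=(|P|-T)^+$, and take a maximal family of disjoint $h$-stars with centers in $P$ and leaves in $P^{(j)}$. It has $O(1+e)$ vertices, which meet $o((1+e)N)$ edges of the pair. Without these edges, all degrees in $P$ are at most $h-1$. Every vertex of $P^{(j)}$ has at least $|P|-D$ neighbors in $P$, so
\[
(|P|-D)\,|P^{(j)}|\le(h-1)|P|+o((1+e)N).
\]
As $D\le T$, this gives $|P|-D\le h-1$. Hence $e\le1$, and only $o(N)$ edges were removed. This proves the first assertions.

If $|P|=D+h-1$, then all degrees in $P^{(j)}$ are at least $h-1$, and the pair has $(h-1)T+o(N)$ edges. On each side, the degrees therefore differ from $h-1$ by $o(N)$ in total. This proves the rest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
\emph{Step 1: The number of tiles for each pattern.}
We claim that there are integers $m_\pi$ with $\tau(P)=h\sum_{\pi\text{ uses }P}m_\pi$ for every block $P$. Here $m_\pi=q/2+O(1)$ if $\pi$ comes from a split pair, and $m_\pi=q+O(1)$ otherwise.

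In type $\Theta$, subtract $\lfloor q/2\rfloor$ times each permutation matrix from $\tau/h$. What remains is a bounded integer matrix with equal line sums, hence a bounded integer combination of permutation matrices.

In type $\Gamma$, give the pattern $(X_i,X_j,A_p)$ the number $(\tau(X_i)+\tau(X_j)-\tau(X_p))/(2h)$. Give the rest of $\tau(A_p)/h$ to $(Y_i,Y_j,A_p)$.

Otherwise some class, say $V_3$, is not rigid. Divide each $\tau(A_p)/h$ as evenly as possible among the patterns containing $A_p$. Then, for each rigid $V_i$, adjust the division between the two components of $(B_i,B_3)$ to fit the halves of $B_i$. This proves the claim.

\smallskip
\emph{Step 2: Making the loads equal to the target.}
For each loose narrow block $P$, reserve $(\ell(P)-\tau(P))^+\le(|P|-T)^++O(1)$ unused $h$-stars with centers in $P$ and leaves in an opposite set. If we treat the blocks in increasing order of size, looseness allows all these stars to be disjoint.

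In each class, the number of unused special vertices plus the total excess over the target equals the total shortfall. So we can assign a destination block to every unused special vertex and every unit of excess. We realize each assignment with at most two tiles, using or reserving $O(\eps^4N)$ vertices in all. Outside type $\Theta$, shifts carry units from any block in $B_i$ to $A_i$. In type $\Theta$ the columns are symmetric. It therefore suffices to send a special vertex, or the center of a reserved star, to a given block $Q\subseteq B_i$.

Consider a star with center in $P\ne Q$ and leaves in $P^{(j)}$. Some pattern uses $Q$ and has $P^{(j)}$ as one of its sets. Its other two sets span $\Omega(N^2)$ edges, and all but $o(N)$ of their vertices have the required adjacencies to the star. A bipartite graph of positive density contains $K_{h,h}$, so the star extends to a tile with this label.

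Now let $v\in V_i$ be special. We claim that some pattern using $Q$ has more than $\eps N$ neighbors of $v$ in each of its other two sets. If $Q=B_i$, then $v$ has more than $\eps N$ neighbors in some $A_p$, and at least $T/3$ in the side in $V_j$ of some component of $(B_i,B_j)$. If $Q$ is a half, its patterns have the form $(Q,S_j,A_p)$ and $(Q,A_j,S_p)$. By the degree condition, $v$ cannot have at most $\eps N$ neighbors in both $S_j$ and $A_j$, or in both $S_p$ and $A_p$. If both patterns failed, $v$ would therefore have at most $\eps N$ neighbors in both $A_j$ and $A_p$, or in both $S_j$ and $S_p$. Then $v$ would have been added to a block. This proves the claim.

Choose $h$ unused typical neighbors of $v$ in the $A$-set of this pattern. They exclude only $O(\eps^2N)$ vertices from its component. If the component is one of the two in a split pair, complete the tile greedily with typical vertices. Otherwise $v$ has at least $T-o(N)$ neighbors in $B_j$, each with at least $T-o(N)$ neighbors in $B_i$, and again we find the required $K_{h-1,h}$.

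\smallskip
\emph{Step 3: Tiling the rest.}
Now $\ell=\tau$ and no special vertex is unused. Let $m'_\pi$ be $m_\pi$ minus the number of chosen tiles labeled $\pi$. Assign each unused vertex, independently and uniformly, to one of the patterns whose sets contain it. With high probability, each pattern $\pi$ receives $hm'_\pi+o(N)$ vertices in each class.

For each block, join two patterns using it if their sets in that block share $\Omega(N)$ vertices. This auxiliary graph is connected; for a block $B_i$, this is because $V_i$ is not rigid. So reassigning $o(N)$ vertices makes all the numbers exactly $hm'_\pi$.

Fix a pattern, coming from $(B_i,B_j)$. We first find a $K_{h,h}$-factor on the vertices assigned to it in $B_i\cup B_j$. If the pair splits, divide both sides into $h$-sets. Each $h$-set is completely joined to all but $o(N)$ of those on the other side, so Hall's theorem applies.

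Suppose that the pair does not split. The assigned sets have size $T+o(N)$ and, by Chernoff's bound, minimum degree at least $T/2-o(N)$. By Theorem~\ref{thm:Z}, it suffices to exclude a sparse pair $(S,S')$ of subsets of size $T/2+o(N)$. Before the random choice, fix a $\zeta$-regular partition of $(B_i,B_j)$ by Szemer\'edi's regularity lemma, with $\zeta\ll\gamma$ constant. With high probability the assignment halves every cluster, up to $o(N)$ vertices. The clusters of which $S$ contains more than a $\zeta$-fraction therefore have total size at least $T-O(\zeta N)$, and likewise for $S'$. Every regular pair of such clusters has density at most $\zeta+o(1)$. So the two unions span $O(\zeta N^2)$ edges, contrary to the choice of $\gamma$.

Finally, divide the assigned vertices of $A_p$ into $h$-sets. Each is completely joined to all but $o(N)$ of the copies of $K_{h,h}$, and conversely. Hall's theorem matches them and completes the factor.
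\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eject}]
Let $Q',R'$ be the sets of unused vertices of $Q,R$. Let $P'$ consist of the unused vertices of $P$ that have exactly $h-1$ neighbors in $P^{(j)}$, all unused. By Lemma~\ref{lem:tight}, $|P'|=T+o(N)$. For $v\in V_j$, let $d_S(v)$ be the fraction of $S$ adjacent to $v$, and put
\[
\theta(v)=d_{P'}(v)+d_{Q'}(v)+d_{R'}(v)-2 .
\]
Then $\theta(v)$ is at most each of the three fractions. The degree condition gives
\[
\sum_{v\in V_j}\theta(v)\ge N-3D=\rho h+3h-6 .
\]
The blocks of $V_j$ are $P^{(j)},Q^{(j)},R^{(j)}$. We bound the positive contributions of four kinds of vertices.
\begin{itemize}
\item Vertices of $P^{(j)}$ contribute at most $h-1$.
\item Vertices with at most $h-2$ neighbors in $Q'$ are special or lie in $Q^{(j)}$. They contribute at most $h-2+o(1)$.
\item Likewise, vertices with at most $h-1$ neighbors in $R'$ contribute at most $h-1+o(1)$. Under the additional hypothesis of the lemma, this improves to $h-2+o(1)$.
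\item Each used special vertex contributes at most $1$, and the other used vertices contribute $o(1)$ in total.
\end{itemize}
These bounds sum to at most $\rho h+3h-7+o(1)$. So some vertex $v$ of none of these kinds has $\theta(v)>0$.

This $v$ has a neighbor in $P'$, at least $h-1$ neighbors in $Q'$, and at least $h$ in $R'$. Moreover, two of its three fractions exceed $1/2$. Choose one neighbor in $P'$ together with its $h-1$ neighbors in $P^{(j)}$, and choose $h-1$ neighbors in $Q'$ and $h$ in $R'$. Make these choices starting with the set in which $v$ has the smallest fraction. By Lemma~\ref{lem:tight}, each later choice has only $o(N)$ candidates to avoid. With $v$, the chosen vertices form a tile. Labeled $(Q,P^{(j)},R)$, it has the stated effect.
\end{proof}

\end{document}
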